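# The quasi-redirecting boundary via compact families of rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Qing and Rafi states that, under three assumptions, the quasi-redirecting classes of rays in a proper geodesic space form a topological space invariant under quasi-isometry. We give a short proof that needs none of the assumptions. Our topology is theirs whenever their neighbourhoods satisfy the neighbourhood axioms. We show by example that the axioms can fail, and in that case our topology repairs the definition. The method also gives short proofs of their comparisons with the sublinearly Morse and Bowditch boundaries.

## 1. Introduction

### Definitions

Throughout, $X$ is a proper geodesic space with base point $o$, $|x|=d(o,x)$, and $L,M$ are positive integers. An *$L$-quasi-geodesic* is a path $\alpha$ with
$$|s-t|/L-L\le d(\alpha(s),\alpha(t))\le L|s-t|.$$
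It is an *$L$-ray* if its domain is $[0,\infty)$ and $\alpha(0)=o$. A *ray* is an $L$-ray for some $L$. By Arzelà–Ascoli, the set $\mathcal R_L$ of $L$-rays is compact and metrizable under locally uniform convergence.

A path $\gamma$ *has the tail of* $\beta$ if $\gamma(t)=\beta(t+c)$ for some $c\in\mathbb R$ and all large $t$. Write $\alpha\preceq_L\beta$ if, for every $T$, some $L$-ray agrees with $\alpha$ on $[0,T]$ and has the tail of $\beta$. Write $\alpha\preceq\beta$ if this holds for some $L$. This is a preorder (Lemma 2). Let $\simeq$ be the associated equivalence relation and $P(X)$ the poset of classes.

We say that $\alpha$ can be *$M$-redirected to $\beta$ at radius $r$* if some $M$-ray with the tail of $\beta$ agrees with $\alpha$ until $\alpha$ first reaches distance $r$ from $o$. An $L$-ray can visit $x$ only at times between $|x|/L$ and $L(|x|+L)$. So radii, used in [QR], and times define the same relation $\preceq$.

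The assumptions of [QR] are as follows.

- **(A0)** For some $L_0$, every point lies on an $L_0$-ray.
- **(A1)** For some $L_0$, every class contains an $L_0$-ray.
- **(A2)** Every class $a$ has a representative $\alpha_a$ and a function $f_a$ such that every $L$-ray $\beta\preceq\alpha_a$ satisfies $\beta\preceq_{f_a(L)}\alpha_a$.

By Lemma 2, the choice of $\alpha_a$ does not affect (A2). Qing and Rafi's basic neighbourhoods of $a$ are
$$U(a,r)=\{b:\text{for all }L,\text{ every }L\text{-ray in }b\text{ can be }F_a(L)\text{-redirected to }\alpha_a\text{ at radius }r\},$$
where $F_a$ is a sufficiently large function; see [QR, Remark 5.8]. To be precise, suppose $\alpha_a$ is an $L_a$-ray. We enlarge $f_a$ so that $f_a(L)\ge 3L^2L_a$, and allow any $F_a\ge 7f_a$.

In [QR] constants are pairs $(q,Q)$. Setting $L=\lceil\max(q,Q)\rceil$ shows that, for large $F_a$, their sets lie between two sets of the above form. This difference therefore affects none of our statements.

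### Previous work

Assuming (A0)–(A2), Qing and Rafi topologize $P(X)$ using the sets $U(a,r)$ and prove quasi-isometry invariance [QR, Theorem B and Theorem 5.9]. This is the main theorem we reprove. Their argument uses a three-part uniformity statement (Proposition 3.9), a verification of the neighbourhood axioms (Lemmas 5.3–5.4 and Proposition 5.5), and independence of $F_a$ (Lemma 5.7).

The later papers [GQV, NQ, Ng, Sa] use that construction, and [NQ, Ng] verify the assumptions for further groups. I know of no other proof.

### Results

A *compact family* is a closed subset $K$ of some $\mathcal R_L$. Put
$$O(K)=\{a\in P(X):\text{no }\beta\in K\text{ satisfies }[\beta]\preceq a\}.$$
For $V\subset P(X)$, put $V^\downarrow=\{b: c\in V\text{ for all }c\preceq b\}$.

**Theorem 1.** *Let $\Phi:X\to Y$ be a quasi-isometry of proper geodesic spaces.*

**(a)** *The sets $O(K)$ form a basis for a topology on $P(X)$; call the resulting space $\partial X$. The map $\Phi$ induces an order isomorphism $\partial X\to\partial Y$ that is a homeomorphism.*

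**(b)** *Each of (A0), (A1), (A2) passes from $X$ to $Y$. Under (A2), $\Phi$ carries the filter generated by the sets $U(a,r)$, $r>0$, to the corresponding filter at $\Phi a$. Hence $\Phi$ is also a homeomorphism if one declares $V$ open when it contains some $U(a,r)$ for each $a\in V$.*

**(c)** *Under (A2), the sets $U(a,r)^\downarrow$ form a neighbourhood basis at $a$ in $\partial X$. If the sets $U(a,r)$ themselves form neighbourhood bases for a topology, it is the topology of $\partial X$. They do so whenever all but finitely many classes are minimal.*

This contains the main theorem of [QR], and (a) removes its hypotheses. The proof, in §2, uses no external result beyond Arzelà–Ascoli. The simplification is that the topology axioms become the identity $O(K)\cap O(K')=O(K\cup K')$, and invariance becomes the fact that quasi-isometries preserve compact families up to equivalence.

The condition in (c) cannot be dropped. In §4 we construct a space satisfying (A0)–(A2) in which the sets $U(a,r)$ are not neighbourhood bases for any topology. Thus Lemma 5.4(III)(a) and Proposition 5.5(IV) of the arXiv version of [QR] fail in general. The limiting argument there needs a bound on $F_b$ that is uniform as $b$ varies.

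Sections 5 and 6 reprove the comparison theorems of [QR]. They are not needed for Theorem 1.

**Theorem 2.** *For every proper geodesic $X$ and sublinear $\kappa$, each point of the sublinearly Morse boundary $\partial_\kappa X$ is a minimal class of $P(X)$, and $\partial_\kappa X$ is a topological subspace of $\partial X$.*

As in [QR], a space is *mono-directional* if it satisfies (A0)–(A2) and has exactly one class.

**Theorem 3.** *Let $X$ be asymptotically tree-graded with respect to mono-directional subspaces. Then (A1) and (A2) hold, $\preceq$ is symmetric, and $\partial X$ is compact and metrizable. If a finitely generated group $G$ is hyperbolic relative to mono-directional subgroups, then $\partial G$ is homeomorphic to its Bowditch boundary.*

We do not repeat the computation of $P(X)$ for the Croke–Kleiner group in [QR, §11]. That poset has only one non-minimal class, so the two topologies agree there by (c).

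**Credit for ideas.** Lemmas 1 and 2 and the limiting argument in Proposition 3 adapt arguments of [QR]. Defining open sets by avoidance of compact sets is familiar from the Fell topology [Fe]. Shortcut arguments related to Lemma 4 appear in [ACGH, Ng]. The sets $\mathrm{Tr}(x,y)$ and the bisection argument in §6 follow Sisto [Si].

## 2. Proof of Theorem 1

**Lemma 1 (bounded errors).** *Let $\gamma$ be an $L$-ray. Let $\alpha:[0,T]\to X$ and $\beta:[S,\infty)\to X$ be $L$-Lipschitz paths, pointwise within $L$ of $\gamma$, with $\alpha(0)=o$. Then some $7L$-ray agrees with $\alpha$ on $[0,T]$ and eventually with $\beta$.*

*Proof.* Increase $S$ so that $S\ge T+2$. Follow $\alpha$ on $[0,T]$, $\gamma$ on $[T+1,S-1]$, and $\beta$ on $[S,\infty)$. Fill the two gaps with constant-speed geodesics. This path is $2L$-Lipschitz and pointwise within $3L$ of $\gamma$, so it is a $7L$-ray. ∎

In particular, rays at bounded pointwise distance are equivalent, with controlled constants.

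**Lemma 2 (transitivity).** *If $\alpha\preceq_L\beta\preceq_L\delta$, then $\alpha\preceq_{2L}\delta$.*

*Proof.* Given $T$, choose an $L$-ray $\gamma_1$ that agrees with $\alpha$ on $[0,T]$ and satisfies $\gamma_1(t)=\beta(t+c)$ for $t\ge t_1$, where $t_1\ge T$. For large $S$, choose an $L$-ray $\gamma_2$ that agrees with $\beta$ on $[0,S+c]$ and has the tail of $\delta$.

Set $\gamma(t)=\gamma_1(t)$ on $[0,S]$ and $\gamma(t)=\gamma_2(t+c)$ on $[t_1,\infty)$. These definitions agree on the overlap, and $\gamma$ is an $L$-quasi-geodesic on each of the two intervals. For $s\le t_1$ and $t\ge S$,
$$d(\gamma(s),\gamma(t))\ge (t+c)/L-L-Lt_1\ge t/(2L),$$
provided $S$ is large enough. So $\gamma$ is a $2L$-ray. ∎

### Proof of (a)

We have $O(\emptyset)=P(X)$ and $O(K)\cap O(K')=O(K\cup K')$. So the sets $O(K)$ form a basis.

Let $\Psi$ be a quasi-inverse of $\Phi$. Change each map at one point so that it preserves base points. For an $L$-ray $\alpha$, let $\Phi\alpha$ take the value $\Phi(\alpha(n))$ at each integer $n$ and be a constant-speed geodesic in between. Then $\Phi\alpha$ is an $M$-ray pointwise within $M$ of $\Phi\circ\alpha$, where $M$ depends only on $L$ and $\Phi$.

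If $\alpha,\beta$ are $L$-rays, then
$$\alpha\preceq_L\beta\quad\Longrightarrow\quad\Phi\alpha\preceq_{14M}\Phi\beta. \tag{1}$$
Indeed, suppose an $L$-ray $\gamma$ agrees with $\alpha$ on $[0,T]$ and eventually with $\beta(\cdot+c)$. Then $\Phi\gamma$ is within $2M$ of $\Phi\alpha$ on $[0,T]$ and eventually within $2M$ of $\Phi\beta(\cdot+c)$, so Lemma 1 applies.

The same holds for $\Psi$. Also $\Psi\Phi\alpha\simeq\alpha$ and $\Phi\Psi\beta\simeq\beta$ by Lemma 1. Thus $\Phi$ and $\Psi$ induce inverse order isomorphisms.

Now let $K\subset\mathcal R_L$ be closed. Let $K'$ consist of the $M$-rays in $Y$ that are pointwise within $2M$ of $\Phi\alpha$ for some $\alpha\in K$, together with their locally uniform limits. This is a compact family.

Each $\eta\in K'$ is a limit of rays within $2M$ of $\Phi\alpha_n$, with $\alpha_n\in K$. Passing to a subsequence, $\alpha_n\to\alpha\in K$. Then $\eta$ is at bounded pointwise distance from $\Phi\alpha$, so $\eta\simeq\Phi\alpha$. Hence $K'$ represents exactly the images of the classes represented in $K$, and
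$$\Phi(O(K))=O(K').$$
By symmetry, $\Phi$ is a homeomorphism. ∎

### Comparison with the sets $U(a,r)$

Let $W(K)$ be the set of classes with no representative in $K$. Thus $O(K)=W(K)^\downarrow$.

**Proposition 3.** *Assume (A2) and fix $a$. The sets $U(a,r)$, $r>0$, generate the same filter as the sets $W(K)$ with $a\in O(K)$.*

*Proof.* Let $K\subset\mathcal R_L$ be closed, with $a\in O(K)$. Suppose no $U(a,n)$ lies in $W(K)$. Then there are $\beta_n\in K$ that can be $F_a(L)$-redirected to $\alpha_a$ at radius $n$. Pass to a subsequence with $\beta_n\to\beta\in K$. On any given $[0,T]$, the redirecting rays are eventually within $1$ of $\beta$. Lemma 1 gives $\beta\preceq\alpha_a$, a contradiction.

Conversely, fix $r$. Let $B_L$ be the set of $L$-rays that cannot be $F_a(L)$-redirected to $\alpha_a$ at radius $r$. If $L\ge r$, an $L$-ray reaches radius $r$ by time $2L^2$, and until then it is pointwise within $3L^2L_a$ of $\alpha_a$. So $B_L=\emptyset$ by Lemma 1. Therefore
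$$K=\bigcup_{L<r}\overline{B_L}$$
is a compact family with $W(K)\subset U(a,r)$.

It remains to check that $a\in O(K)$. Suppose $\beta\in\overline{B_L}$ and $\beta\preceq\alpha_a$. By (A2), some $f_a(L)$-ray $\gamma$ agrees with $\beta$ on $[0,L(r+L)]$ and has the tail of $\alpha_a$. Some $\beta'\in B_L$ is within $1$ of $\gamma$ on that interval. By Lemma 1, $\beta'$ can be $7f_a(L)$-redirected to $\alpha_a$ at radius $r$, contrary to the definition of $B_L$. ∎

### Proof of (b)

For (A0), take $y\in Y$ and an $L_0$-ray $\alpha$ through $\Psi(y)$. Then $y$ is uniformly close to $\Phi\alpha(n)$ for some integer $n\ge1$. Using $y$ as the value at $n$ in the construction of $\Phi\alpha$ gives a ray through $y$ with uniform constant.

The statement for (A1) is immediate.

For (A2), let $\beta\preceq\Phi\alpha_a$ be an $L$-ray. Apply (A2) to $\Psi\beta\preceq\alpha_a$, and then use (1) and Lemma 1. This gives $\beta\preceq_M\Phi\Psi\beta\preceq_M\Phi\alpha_a$, with $M$ depending only on $L$, $a$ and the maps. Now apply Lemma 2.

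Finally, the proof of (a) also gives $\Phi(W(K))=W(K')$. The assertion about filters follows from Proposition 3. ∎

### Proof of (c)

Applying $V\mapsto V^\downarrow$ to Proposition 3 gives the first assertion.

Suppose the sets $U(a,r)$ form neighbourhood bases for some topology. By (A2), $c\preceq b$ implies $c\in U(b,r)$ for every $r$. So open sets of that topology are downward closed, and the interior of $U(a,r)$ lies in $U(a,r)^\downarrow$. Hence the sets $U(a,r)^\downarrow$ form neighbourhood bases for both topologies, which therefore agree.

Finally, suppose there are only finitely many non-minimal classes, and let $a\in O(K)$. Every class in $W(K)\setminus O(K)$ is non-minimal, and none is $\preceq a$. Add one representative of each to $K$. The resulting compact family $K_1$ satisfies $a\in O(K_1)$ and $W(K_1)\subset O(K)$. By Proposition 3, the sets $U(a,r)$ form a neighbourhood basis at $a$. ∎

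**Remark (attaching $X$).** Put a point $x\in X$ in $O(K)$ and $W(K)$ when no ray of $K$ passes through $x$. By compactness, the union of the rays of $K$ is closed. So the enlarged sets $O(K)$ and the open subsets of $X$ form a basis on $X\cup\partial X$. Proposition 3 and its proof remain valid if, as in [QR], $x$ is identified with the set of rays through it.

## 3. A criterion for redirecting

An *$L$-escape* is an $L$-Lipschitz path $p:[0,\infty)\to X$ with $p(0)=o$ and $|p(t)|\ge t/L-L$. Escapes are easier to concatenate than quasi-geodesics, and they suffice for redirecting.

**Lemma 4 (straightening).** *Let $\alpha,\beta$ be $L$-rays. Suppose that, for every $T$, some $L$-escape agrees with $\alpha$ on $[0,T]$ and has the tail of $\beta$. Then $\alpha\preceq_{3L}\beta$.*

*Proof.* Let $p$ be such an escape, equal to a shift of $\beta$ on $[S,\infty)$. Consider routes through the nonnegative integers made of *steps* $m\to m+1$ of cost $1$, and *jumps* $m\to n>m$ of cost
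$$c(m,n)=2L\,d(p(m),p(n))+2L^2.$$
A cheapest route uses only jumps with $c(m,n)\le n-m$. If $n\le T$ or $m\ge S$, then $c(m,n)\ge2(n-m)$. In all cases the escape inequality gives $c(m,n)\ge2n-2L^2m$. So a jump in a cheapest route satisfies $n>T$, $m<S$ and $n\le2L^2m$. Hence
$$T/(2L^2)<m<n<2L^2S.$$
Take a cheapest route from $0$ to an integer $N\ge2L^2S$ and continue it by steps. No cheapest route jumps over $N$, so every finite part of this infinite route is cheapest.

Build a path $\gamma$ by following $p$ during steps and a constant-speed geodesic during jumps, each move taking time equal to its cost. Then $\gamma$ is $L$-Lipschitz, agrees with $\alpha$ on $[0,T/(2L^2)]$, and has the tail of $\beta$.

Given $s<t$, let $s'\le s$ and $t'\ge t$ be the nearest times at which a move begins or ends. Steps have length at most $L$, and jumps have speed at most $1/(2L)$. So
$$2L\,d(\gamma(s'),\gamma(s))\le s-s'+2L^2,$$
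and similarly at $t$. Comparing the route with a single jump gives
$$t'-s'\le2L\,d(\gamma(s'),\gamma(t'))+2L^2\le(s-s')+(t'-t)+2L\,d(\gamma(s),\gamma(t))+6L^2.$$
Thus $d(\gamma(s),\gamma(t))\ge(t-s)/(2L)-3L$. ∎

**Lemma 5 (switching).** *Let $p,p'$ be $L$-escapes with $d(p(s),p'(t))\le|p(s)|/2$. Follow $p$ until time $s$, then a unit-speed geodesic to $p'(t)$, then $p'|_{[t,\infty)}$. The result is a $3L^3$-escape.*

*Proof.* Put $r=|p(s)|$. A point $x$ on the connecting geodesic has $|x|\ge r/2$ and is reached by time $L(r+L)+r/2\le3L|x|+L^2$. In particular, $p'(t)$ is reached by time $3L^2t+L^2$. So for $u\ge t$, the point $p'(u)$ is reached by time $3L^2u+L^2\le3L^3|p'(u)|+4L^4$. ∎

Together these lemmas give the following.

**Corollary 6.** *If $\alpha,\beta$ are $L$-rays and $d(\alpha(s),\beta)\le|\alpha(s)|/2$ for arbitrarily large $s$, then $\alpha\preceq_{9L^3}\beta$.*

## 4. The sets $U(a,r)$ need not form neighbourhood bases

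Join two half-lines $\alpha,\gamma$ at $o$. For each $n\ge1$, attach half-lines at $\alpha(n)$ and $\gamma(n)$, and let $\beta_n$ and $\gamma_n$ respectively be the geodesic rays from $o$ that end in them. The point $o$ divides this tree into an $\alpha$-side and a $\gamma$-side.

For integers $k>n\ge1$, add a *bridge* of length $2nk^2$ from $\gamma_n(k)$ to $\beta_n(k^2)$. At the point of each bridge farthest from $o$, attach a half-line, called a *hair*.

The resulting graph $X$ is proper, and the tree is isometrically embedded in it. Every point lies on a geodesic ray from $o$, so (A0) holds. Call $\alpha,\gamma,\beta_n,\gamma_n$, and one geodesic ray ending in each hair, the *standard rays*.

If an $L$-ray crosses the bridge $(n,k)$ and arrives at its endpoint $x$, then $2nk^2/L\le L(|x|+L)\le2L^2|x|$. Consequently:

$(*)$ An $L$-ray crosses the bridge $(n,k)$ only if $n\le L^3$. It crosses towards the $\gamma$-side only if also $k\le L^3$.

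In particular, after a time depending only on $L$, an $L$-ray never passes from the $\alpha$-side to the $\gamma$-side. So it makes only finitely many bridge crossings.

**(A1) and (A2) hold.** An $L$-ray lifts to a continuous quasi-geodesic in the universal covering tree, and this lift contains a geodesic ray. The projection of that geodesic is a non-backtracking path with finitely many bridge crossings. So the $L$-ray contains a tail of a standard ray. By Corollary 6, the two rays are related by $\preceq_{9L^3}$ in both directions. This proves (A1).

Comparable rays define the same end of $X$. Each hair is cut off by one point. The pair $\beta_n,\gamma_n$, with its bridges and hairs, is cut off by $\{\alpha(n),\gamma(n)\}$. So each end contains at most two standard rays, and (A2) follows from Lemma 2.

**Three relations.**

- We have $\gamma_n\preceq\beta_n$. The paths that follow $\gamma_n$, cross the bridge $(n,k)$ and continue along $\beta_n$ are $3n$-escapes, so Lemma 4 applies.
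- We have $\beta_n\not\preceq\gamma_n$, since an $L$-ray cannot pass from the $\alpha$-side to the $\gamma$-side at arbitrarily late times.
- We have $\gamma\not\preceq\alpha$. By $(*)$, an $L$-ray far along $\gamma$ can reach $\alpha$ only by returning to $\gamma(L^3)$.

**Failure of the axioms.** Put $a=[\alpha]$. The family $K_0=\{\gamma,\gamma_1,\gamma_2,\dots\}$ is compact. Its open set $O(K_0)$ contains $a$ and contains no $[\beta_n]$.

On the other hand, an $L$-ray in $[\beta_n]$ contains a tail of $\beta_n$. By $(*)$ it passes through $\alpha(m)$ for all integers $L^3<m\le n$. Any limit of such rays, as $n\to\infty$, therefore lies in $a$ by Corollary 6. So if $a\in O(K)$, then $[\beta_n]\in W(K)$ for all large $n$.

By Proposition 3, every $U(a,r)$ contains some $[\beta_n]$, so none lies in $O(K_0)$. By Theorem 1(c), the Qing–Rafi sets do not form neighbourhood bases for any topology on $P(X)$.

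## 5. Proof of Theorem 2

We use the construction of $\partial_\kappa X$ in [QRT], as recalled in [QR, §6]. A *sublinear function* is a continuous concave $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)=o(t)$. Put
$$N_\kappa(\alpha,\mu)=\{x:d(x,\alpha)\le\mu\kappa(|x|)\}.$$
Let $\beta_r$ be the first point of $\beta$ at distance $r$ from $o$, and $\beta|_r$ the initial segment ending there. Write $\alpha\sim_s\beta$ if $d(\alpha_r,\beta_r)=o(r)$.

A point of $\partial_\kappa X$ is the $\sim_s$-class of a $\kappa$-Morse ray $\alpha$, which may be chosen geodesic [QRT, Lemma 4.2]. Being $\kappa$-Morse means that there is a proper gauge $m(q,Q)$ with the following property. Call a $(q,Q)$-ray *$r$-small* if $m(q,Q)\le r/(2\kappa(r))$. For every sublinear $\kappa'$ and every $r>0$, there is $R$ such that every $r$-small ray $\beta$ satisfies
$$d(\beta_R,\alpha)\le\kappa'(R)\quad\Longrightarrow\quad\beta|_r\subset N_\kappa(\alpha,m(q,Q)). \tag{2}$$
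The basic neighbourhood $U_\kappa(\alpha,r)$ consists of the classes all of whose $r$-small rays satisfy the conclusion of (2).

Every locally bounded $o(R)$ function has a sublinear majorant. Letting $r\to\infty$ in (2) therefore gives
$$\beta\in\mathcal R_L,\quad d(\beta_R,\alpha)=o(R)\quad\Longrightarrow\quad\beta\subset N_\kappa(\alpha,m(L,L)). \tag{3}$$
Conversely, a ray $\beta$ contained in some $N_\kappa(\alpha,\mu)$ satisfies $\beta\sim_s\alpha$. This is because $\alpha$ is geodesic, so $d(\beta_r,\alpha_r)\le2d(\beta_r,\alpha)$.

**The classes agree.** If $\beta\sim_s\alpha$, then $\beta\simeq\alpha$ by Corollary 6. If $\beta\preceq_L\alpha$, then (3) puts all the redirecting rays, and hence $\beta$, in $N_\kappa(\alpha,m(L,L))$. So $\beta\sim_s\alpha$. Thus $a=[\alpha]$ is the $\sim_s$-class of $\alpha$ and is minimal. In particular, $O(K)$ and $W(K)$ have the same intersection with $\partial_\kappa X$.

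**The topologies agree.** Let $K\subset\mathcal R_L$ be closed, with $a\in O(K)$. Suppose no $U_\kappa(\alpha,n)$ lies in $W(K)$. For large $n$ there are then $\beta_n\in K$ with $\beta_n|_n\subset N_\kappa(\alpha,m(L,L))$. A subsequential limit lies in both $K$ and $a$, a contradiction.

Conversely, fix $r$. Since $m$ is proper, all $r$-small rays lie in one $\mathcal R_L$. Put $\kappa'=(m(L,L)+1)\kappa$, take $R$ as in (2), and set
$$K=\{\beta\in\mathcal R_L:d(\beta(t),\alpha)\ge\kappa'(|\beta(t)|)\text{ for some }t\le L(R+L)\}.$$
This set is closed, and $a\in O(K)$ by (3). Every $r$-small ray outside $K$ satisfies the hypothesis of (2). Hence $O(K)\cap\partial_\kappa X\subset U_\kappa(\alpha,r)$. ∎

## 6. Proof of Theorem 3

Let $\mathcal A$ be the collection of peripheral subspaces. Each $A\in\mathcal A$ is a mono-directional proper geodesic space whose inclusion in $X$ is a Lipschitz quasi-isometric embedding.

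For a group, choose a finite generating set containing generators of the peripheral subgroups, as Theorem 1 permits. Take $\mathcal A$ to be the subgraphs spanned by peripheral cosets. These are undistorted, and the Cayley graph is asymptotically tree-graded with respect to them [DS].

### The cusped space

Choose a maximal $1$-separated net in each $A$; for groups, use the coset. The horoball $H_A$ is the graph with vertices $(v,n)$, where $v$ is in the net and the integer $n\ge0$ is the *depth*. It has vertical edges of length $1$ from $(v,n)$ to $(v,n+1)$. It has horizontal edges of length $3e^{-n}$ from $(v,n)$ to $(w,n)$ whenever $0<d(v,w)\le3$. Glue each $(v,0)$ to $v\in X$ to obtain $(\hat X,\hat d)$.

We use two standard results.

- The space $\hat X$ is Gromov hyperbolic [Si, Theorem 1.1].
- For groups, its Gromov boundary $\partial_\infty\hat X$ is the Bowditch boundary [Bo, GM]. See [Si, §3] for the comparison of horoball models.

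Only finitely many $A$ meet a given ball. Otherwise, since each $A$ is connected and unbounded, compactness would give two of them that come within $1$ of each other both in that ball and on an arbitrarily large sphere. This contradicts the axiom that intersections of $1$-neighbourhoods of distinct peripheral sets have uniformly bounded diameter.

Projecting paths to depth zero gives $\hat d\le d\le\hat d\,e^{\hat d}$ on $X$. It follows that $\hat X$ is proper. So $\hat X\cup\partial_\infty\hat X$ is compact and metrizable.

A geodesic edge path inside a horoball has all its horizontal edges at its greatest depth, since otherwise moving them there would shorten it. Their total length $\ell$ satisfies $\ell\le2+\ell/e$, so $\ell<4$. Thus, on a geodesic with endpoints in $X$, a point at depth $h$ is within $h+4$ of a point of that geodesic in $X$.

For $x,y\in X$, choose a geodesic $[x,y]$ in $\hat X$ and put $\mathrm{Tr}(x,y)=[x,y]\cap X$. We have shown:

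$(\dagger)$ If $z\in X$ and $\hat d(z,[x,y])\le h$, then $d(z,\mathrm{Tr}(x,y))$ is bounded in terms of $h$.

Thinness of triangles now gives a constant $\Delta$ such that, for all $x,y,w\in X$, the set $\mathrm{Tr}(x,y)$ lies within $d$-distance $\Delta$ of $\mathrm{Tr}(x,w)\cup\mathrm{Tr}(w,y)$.

**Lemma 7.** *For every $L$ there is $C$ with the following property. If $\alpha$ is an $L$-quasi-geodesic segment or ray in $X$ with $\alpha(0)=o$, and $z\in\mathrm{Tr}(\alpha(s),\alpha(t))$ with $0\le s<t$, then*
$$|z|\ge s/(2L)-C\qquad\text{and}\qquad d(z,\alpha)\le|z|/10+C.$$

*Proof.* Cut $[s,t]$ successively at $s_k=\min(s+2^k-1,t)$. By thinness, $z$ is within $(k+1)\Delta$ of $\mathrm{Tr}(\alpha(s_k),\alpha(s_{k+1}))$ for some $k\ge0$ with $s_k<t$. Bisect this interval $k$ times. Then $z$ is within $(2k+1)\Delta$ of $\mathrm{Tr}(\alpha(u),\alpha(u'))$, where $s_k\le u\le u'\le u+1$. Since $2^k\le u+1$,
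$$d(z,\alpha(u))\le(2\log_2(u+1)+1)\Delta+Le^L.$$
Both conclusions follow from $u\ge s$ and $|\alpha(u)|\ge u/L-L$. ∎

### The endpoint map

By Lemma 7 and $(\dagger)$, $\hat d(o,[\alpha(s),\alpha(t)])\to\infty$ as $s\to\infty$, uniformly in $t>s$ and in the $L$-quasi-geodesic $\alpha$. So each ray converges to a point $\pi(\alpha)\in\partial_\infty\hat X$, and the convergence is uniform on $\mathcal R_L$. Hence $\pi$ is continuous on each $\mathcal R_L$. The same uniformity shows that, if geodesics of $X$ from $o$ to $x_n$ converge to a ray $\eta$, then $x_n\to\pi(\eta)$.

By the description of horoball geodesics, a geodesic ray in $\hat X$ either meets $X$ at arbitrarily late times or is eventually vertical in some $H_A$. All vertical rays of $H_A$ have a common endpoint $\xi_A$. Net points of $A$ tending to infinity converge to $\xi_A$, because their vertical rays leave every bounded set. So every boundary point is a limit of points of $X$. By the previous paragraph it equals $\pi(\eta)$ for a geodesic ray $\eta$. Thus
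$$\pi(\mathcal R_1)=\partial_\infty\hat X. \tag{4}$$

**Claim.** *We have $\alpha\preceq\beta$ if and only if $\pi(\alpha)=\pi(\beta)$. In that case, if $\alpha$ is an $L$-ray, then $\alpha\preceq_M\beta$ with $M$ depending only on $L$ and $\beta$.*

*Proof.* If $\alpha\preceq_M\beta$, then $\alpha$ is a limit of $M$-rays with the tail of $\beta$. Continuity gives $\pi(\alpha)=\pi(\beta)$. Conversely, suppose $\pi(\alpha)=\pi(\beta)=\xi$.

*Case 1: $\xi$ is not of the form $\xi_A$.* A geodesic of $\hat X$ from $o$ to $\xi$ contains points $z_n\in X$ tending to infinity. Each $z_n$ is uniformly close to $[o,\alpha(t)]$ and $[o,\beta(t)]$ for large $t$. By $(\dagger)$ and Lemma 7, both $\alpha$ and $\beta$ pass within $|z_n|/9$ of $z_n$ for large $n$. Corollary 6 applies.

*Case 2: $\xi=\xi_A$.* As $t\to\infty$, the geodesics $[o,\alpha(t)]$ make arbitrarily deep excursions into $H_A$. The two endpoints of a deep excursion are far apart. So Lemma 7 gives points $z_n\in A$ tending to infinity with $d(z_n,\alpha)\le|z_n|/9$.

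Regard rays of $A$ as rays of $X$ by prefixing a fixed geodesic from $o$ to the base point of $A$. This preserves $\preceq$ and changes constants in a controlled way. Fix a ray $\omega$ of $A$. By (A0) and (A2) in $A$, there are rays $\eta_n$ of $A$ that pass through $z_n$, have the tail of $\omega$, and have a constant depending only on $A$ and $\omega$. Switching from $\alpha$ to $\eta_n$ at $z_n$, Lemmas 5 and 4 give $\alpha\preceq_M\omega$, where $M$ depends only on $L$, $A$ and $\omega$.

Pass to a subsequence with $\eta_n\to\eta$, a ray of $A$. Given a large $T$, choose $n$ so large that $d(\eta(T),\eta_n(T))\le1$ and $\eta_n$ reaches $z_n$ after time $T$. Switch from $\eta$ to $\eta_n$ at time $T$, and then to $\alpha$ at $z_n$. Lemmas 5 and 4 give $\eta\preceq\alpha$. Since $A$ is mono-directional, $\omega\preceq\eta$.

Thus $\alpha\simeq\omega$, and likewise $\beta\simeq\omega$. Applying Lemma 2 to $\alpha\preceq_M\omega\preceq\beta$ proves the claim. ∎

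The claim and (4) give symmetry of $\preceq$, (A1), (A2), and a bijection $\partial X\to\partial_\infty\hat X$.

Under this bijection, the complement of $O(K)$ corresponds to $\pi(K)$, which is compact and hence closed. Conversely, by (4), every closed $Z\subset\partial_\infty\hat X$ equals $\pi(K)$ for the compact family $K=\mathcal R_1\cap\pi^{-1}(Z)$. So the bijection is a homeomorphism, which proves Theorem 3. All classes are minimal, so by Theorem 1(c) this is also the Qing–Rafi topology. ∎
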